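\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bpf}{\noindent{\sc Proof }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{The speed and the fluctuations of a Brownian polymer with directed interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a one--dimensional Brownian motion whose drift is the convolution of its own occupation measure with a compactly supported kernel $f$. If some combination $\alpha f'+\lambda f$ with $\alpha\ge0$ dominates a positive definite function of positive integral, we prove that the process has a deterministic non--zero speed and obeys a non--degenerate functional central limit theorem. For nonnegative kernels, this adds the central limit theorem to the law of large numbers of Cranston and Mountford \cite{CM}. Our assumption also allows kernels of both signs. In particular, a self--repelling polymer with a positive definite potential, started from the empty environment, becomes ballistic under an arbitrarily small tilt.
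\end{abstract}

{\sc Keywords} Brownian polymer, Self--interacting diffusion, Local time drift, Regeneration, Central limit theorem

{\sc AMS Subject Classification} Primary 60K35; 60F17; Secondary 60H10; 60J55

\section{Introduction}
A Brownian polymer on the line, in the sense of Durrett and Rogers \cite{DR}, is the solution of
\begin{equation}\label{eq}
X_t=B_t+\int_0^t\int_0^s f(X_s-X_r)\,dr\,ds,\quad t\ge0,
\end{equation}
where $B$ is a standard Brownian motion and $f$ is a Lipschitz function with compact support. This equation has a unique strong solution, see Theorem V.11.2 in Rogers and Williams \cite{RW}. In terms of the occupation measure $L_t(A)=\int_0^t{\bf1}_A(X_s)ds$, it reads
\begin{equation}\label{eq:b}
dX_t=dB_t+b_t(X_t)\,dt,\qquad b_t=f*L_t .
\end{equation}

Our standing assumption is that there exist $\alpha\ge0$, $\lambda\in\R$ and a continuous even function $\varphi$ with compact support such that
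\begin{equation}\label{hyp}
\alpha f'+\lambda f\ge\varphi,\qquad \hat\varphi\ge0,\qquad \int\varphi>0 .
\end{equation}
Here $\hat\varphi$ is the Fourier transform, and $f$ is taken to be $C^1$ when $\alpha>0$. Integration of \eqref{hyp} gives $\lambda\int f>0$. The process $-X$ is a polymer with kernel $-f(-\,\cdot)$, which satisfies \eqref{hyp} with $-\lambda$ in place of $\lambda$. We therefore suppose from now on that $\lambda>0$ and $\int f>0$.

With $\alpha=0$, assumption \eqref{hyp} covers every $f\ge0$ with $f(0)>0$, since we may take for $\varphi$ a small triangular function. It also covers every $f$ which dominates a function $\varphi$ as above, and such an $f$ may change sign. Our main example with $\alpha>0$ is the {\em tilted repulsion}
\begin{equation}\label{tilt}
f=\eps V-V',\qquad \eps>0,
\end{equation}
where $V$ is even, $C^2$ and compactly supported, with $\hat V\ge0$ and $\int V>0$. Indeed $f'+\eps f=\eps^2V-V''$ has the Fourier transform $(\eps^2+k^2)\hat V(k)$. For $\eps=0$ this is the self--repelling polymer, which is pushed down the gradient of its smoothed local time $V*L_t$. The tilt adds a push to the right, proportional to $V*L_t$ itself.

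The main result, Theorem \ref{main} below, states that under \eqref{hyp} there are constants $v>0$ and $\sigma>0$ such that $X_t/t\to v$ a.s., while $n^{-1/2}(X_{nt}-vnt)$ converges in law to $\sigma$ times a Brownian motion. For the kernels \eqref{tilt} this holds however small $\eps$ is, and $v\ge c\,\eps^2$ for small $\eps$, see Corollary \ref{cor:tilt}.

Norris, Rogers and Williams \cite{NRW} found the speed when $f$ is a Dirac mass. They used a Ray--Knight theorem, which is not available for a kernel of positive range. Durrett and Rogers \cite{DR} showed that $X$ grows at most linearly, and at least linearly if $f\ge0$ and $f(0)>0$. They conjectured a law of large numbers in that case, and it was proved by Cranston and Mountford \cite{CM}. These works leave two questions open: the nature of the fluctuations, and whether the polymer can be shown to be ballistic when a compactly supported kernel takes both signs. Theorem \ref{main} answers the first for all the kernels of \cite{CM}, and the second for the class \eqref{hyp}. Repulsive kernels have been studied in other settings. Mountford and Tarr\`es \cite{MT} treat kernels with heavy tails, for which the growth is faster than linear. Tarr\`es, T\'oth and Valk\'o \cite{TTV} treat $f=-V'$ with $\hat V\ge0$, after adding to \eqref{eq} a Gaussian initial drift which makes the environment stationary. The recent work of Giles and Gr\"afner \cite{GG} on singular kernels also needs a random initial drift. No initial drift is present here.

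Two limits of our result should be stated. First, we do not prove the conjecture of Durrett and Rogers that $X_t/t\to0$ for odd repulsive kernels. It contains the case $\eps=0$ of \eqref{tilt}, in which $\int\varphi=0$ and our estimates degenerate. Second, the condition $\int f\ne0$ alone cannot replace \eqref{hyp}. For $f(x)=-x$ the solution is Gaussian and converges a.s., see Cranston and Le Jan \cite{CLJ}, so it stays in $(-1/2,1/2)$ forever with positive probability. The same is then true for every kernel equal to $-x$ on $[-1,1]$.

When $f\ge0$, every visit helps the polymer forward. For the kernels \eqref{tilt} this monotonicity is lost, and a polymer which has turned to the left is pushed further left by its fresh trail. We replace monotonicity by an energy inequality. The time integral of $(\alpha b_t'+\lambda b_t)(X_t)$ grows at most linearly by It\^o's formula, whereas \eqref{hyp} bounds it from below by a quadratic form in $L_t$. A weighted version of this remark bounds the total time spent in each interval. It also shows that a high mound of occupation measure, of a suitable shape, is a barrier which the polymer is unlikely ever to cross from right to left. Since a polymer travelling to the left has a chance to build such a mound at regular intervals, backward excursions have exponential tails.

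The passage from \eqref{hyp} to a sum of squares of local masses is the superstability argument of Ruelle \cite{Ru}. The relevance of positive definiteness for \eqref{eq} was recognized in \cite{TTV}. Our regeneration structure combines that of Sznitman and Zerner \cite{SZ} with the splitting of Athreya and Ney \cite{AN} and Nummelin \cite{Nu}, as Shen \cite{Sh} did for diffusions in a random environment.

Section \ref{sec:markov} records the Markov property and two consequences of Girsanov's theorem. In Section \ref{sec:occ} we prove the energy inequality, and deduce the bounds on the total occupation measure and on the backward excursions. In Section \ref{sec:limit} we construct the regeneration levels, prove the limit theorems and estimate the speed.

\section{The polymer as a Markov process}\label{sec:markov}
We fix an integer $R\ge1$ such that $f$ and $\varphi$ vanish outside $(-R,R)$. We write $(\F_t)$ for the filtration of $X$, and $T_a$ for the hitting time of $a$. For a finite measure $\mu$ on $\R$, let $\P_\mu$ be the law of the solution of
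\[ dX_t=dB_t+f*(\mu+L_t)(X_t)\,dt,\qquad X_0=0, \]
so that $\P=\P_0$ is the law of \eqref{eq}. Let $\tau$ be a stopping time. By uniqueness and the strong Markov property of $B$, on $\{\tau<\infty\}$ the conditional law of $X_{\tau+\cdot}-X_\tau$ given $\F_\tau$ is $\P_\mu$, where $\mu=L_\tau(X_\tau+\cdot)$. The drift is bounded on bounded time intervals, so each $\P_\mu$ is equivalent to Wiener measure on $\F_t$.

\begin{lemma}\label{le:tube}
Let $\gamma:[0,t]\to[-r,r]$ be continuous with $\gamma(0)=0$, and let $0<\eta\le1$ and $m>0$. Then $\P_\mu(\sup_{s\le t}|X_s-\gamma(s)|\le\eta)$ is bounded away from $0$, uniformly over all $\mu$ with $\mu([-r-R-2,r+R+2])\le m$.
\end{lemma}
\bpf
Call the event $E$. It depends only on the path up to its exit from $(-r-2,r+2)$, so we may replace $\mu$ by its restriction to $[-r-R-2,r+R+2]$. The drift is then bounded on $[0,t]$ by $h=\|f\|_\infty(m+t)$. By Girsanov's theorem and the Cauchy--Schwarz inequality, $\mathbb W(E)^2\le e^{th^2}\P_\mu(E)$, where $\mathbb W$ is Wiener measure. Finally $\mathbb W(E)>0$.
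\epf

Given $K>R$ and $t_0>0$, define the events
\begin{equation}\label{GD}
G=\Big\{T_K\le t_0,\ \inf_{t\le T_K}X_t\ge-K\Big\},\qquad D=\{X_t>R\text{ for all }t\ge T_K\}.
\end{equation}
\begin{lemma}\label{le:dens}
Let $\mu$ be carried by $(-\infty,0]$. On $G\cap D$, the measure $\P_\mu$ has a density $Y_\mu$ with respect to $\P$ which is a function of the path up to time $T_K$ and of the restriction of $\mu$ to $[-K-R,0]$. For each $m$ there is $\kappa(m)\in(0,1]$ such that $Y_\mu\ge\kappa(m)$ on $G$ whenever $\mu([-K-R,0])\le m$.
\end{lemma}
\bpf
The function $\beta=f*\mu$ is Lipschitz, with derivative $\beta'=f'*\mu$ a.e. On $G$, the density of $\P_\mu$ with respect to $\P$ on $\F_{T_K}$ is $\exp(\int_0^{T_K}\beta(X_s)dB_s-\frac12\int_0^{T_K}\beta(X_s)^2ds)$. By the It\^o--Tanaka formula for a primitive of $\beta$, see Chapter VI of \cite{RY}, it equals
\[ Y_\mu=\exp\Big(\int_0^K\beta(y)dy-\int_0^{T_K}\big[\tfrac12\beta'+\beta\, b_s+\tfrac12\beta^2\big](X_s)\,ds\Big). \]
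On $G$ this involves $\beta$ only on $[-K,K]$, where $|\beta|+|\beta'|\le(\|f\|_\infty+\|f'\|_\infty)\,\mu([-K-R,0])$. Moreover $|b_s|\le t_0\|f\|_\infty$ for $s\le T_K$. This gives the lower bound. Since $\beta=0$ on $[R,\infty)$, the conditional laws given $\F_{T_K}$ of the path after $T_K$, stopped on its return to $R$, are the same under $\P_\mu$ and $\P$. Hence $Y_\mu$ is also the density on $G\cap D$ for the whole path.
\epf

\section{The occupation measure}\label{sec:occ}
In this section $c$ and $C$ denote positive constants which depend only on $f,\alpha,\lambda,\varphi$ and $R$, and which may change from line to line.

\subsection{The weights}
Let $\delta\in(0,1]$; its value will be fixed in Lemma \ref{le:coerc}. A {\em weight} is an integrable $C^1$ function $w$ with $0<w\le1$ and $|w'|\le\delta w$. Thus $w(x)\le e^{\delta|x-y|}w(y)$. For a weight $w$ and a measure $\nu$, we put
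\[ |w|=\int w(x)dx,\qquad \En_w(\nu)=\int w(z)\,\nu([z,z+1])^2dz . \]

\begin{lemma}\label{le:cs}
With a constant $C$ which does not depend on $\delta$,
\begin{align}
\int w\,d\nu&\le e\,\big(|w|\,\En_w(\nu)\big)^{1/2},\label{cs1}\\
\iint w(x){\bf1}_{|x-y|\le R}\;\nu(dx)\nu'(dy)&\le C\big(\En_w(\nu)\,\En_w(\nu')\big)^{1/2}.\label{cs2}
\end{align}
\end{lemma}
\bpf
Put $m(z)=\nu([z,z+1])$ and $m'(z)=\nu'([z,z+1])$, and use $1=\int{\bf1}_{[z,z+1]}(x)dz$. The left side of \eqref{cs1} is at most $e\int w(z)m(z)dz$. The left side of \eqref{cs2} is at most
\[ e^{R+2}\iint_{|z-z'|\le R+1}\sqrt{w(z)w(z')}\;m(z)m'(z')\,dz\,dz'. \]
Both bounds now follow from the Cauchy--Schwarz inequality.
\epf

\begin{lemma}\label{le:coerc}
If $\delta$ is small enough, then for every weight $w$ and all $0\le s\le t$,
\begin{equation}\label{coerc}
\int_s^t w(X_r)\,\varphi*(L_r-L_s)(X_r)\,dr\ge c\,\En_w(L_t-L_s),
\end{equation}
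and moreover
\begin{equation}\label{conv}
\varphi*w\ge c\,w,\qquad f*w\ge c\,w .
\end{equation}
\end{lemma}
\bpf
Let $\nu=L_t-L_s$ and $\tilde\nu=\sqrt w\,\nu$. The left side of \eqref{coerc} is the integral of $w(X_r)\varphi(X_r-X_u)$ over $s<u<r<t$. Replace $w(X_r)$ by $\sqrt{w(X_r)w(X_u)}$. By \eqref{cs2}, the error is at most $C(e^{\delta R}-1)\En_w(\nu)$. Since $\varphi$ is even, the new integral is
\[ \frac12\iint\varphi(x-y)\,\tilde\nu(dx)\tilde\nu(dy)=\frac1{4\pi}\int\hat\varphi(k)\,|\hat{\tilde\nu}(k)|^2dk . \]
Choose $k_0\in(0,1]$ such that $\hat\varphi(k)\ge\frac12\hat\varphi(0)(1-|k|/k_0)^+$ for all $k$. The inverse Fourier transform of $(1-|k|/k_0)^+$ is a Fej\'er kernel, which is nonnegative and bounded away from $0$ on $[-1,1]$. As $\tilde\nu$ is a positive measure, the last display is at least
\[ c\iint{\bf1}_{|x-y|\le1}\,\tilde\nu(dx)\tilde\nu(dy)\ge c\int\tilde\nu([z,z+1])^2dz\ge \frac ce\,\En_w(\nu). \]
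None of these constants depends on $\delta$, so \eqref{coerc} holds for small $\delta$. For $g=\varphi$ or $g=f$ we have $g*w\ge\big(\int g-(e^{\delta R}-1)\|g\|_1\big)w$ and $\int g>0$, which gives \eqref{conv}.
\epf

We fix such a $\delta$ for the rest of the paper, and we let
\[ \chi(x)=\frac1{\cosh(\delta x)},\qquad \En(a,\nu)=\En_{\chi(\cdot-a)}(\nu). \]
Each translate of $\chi$ is a weight, and $|\chi|=\pi/\delta$.

\subsection{The energy inequality}
\begin{proposition}\label{pro:energy}
Let $w$ be a weight and $\tau$ a stopping time. On $\{\tau<\infty\}$ there is a random variable $\Gamma\ge0$ with $\P(\Gamma>u\,|\,\F_\tau)\le e^{-u}$ for all $u\ge0$, such that for all $t\ge\tau$
\[ \int_\tau^t w(X_s)\,\varphi*L_s(X_s)\,ds\le C\Big(|w|+\int w\,dL_t+\Gamma\Big). \]
\end{proposition}
\bpf
Define
\[ h_t(y)=w(y)\big(2\alpha b_t(y)+\lambda\big),\qquad Z_t=\int_{X_t}^\infty h_t(y)\,dy . \]
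The adapted field $(t,x)\mapsto\int_x^\infty h_t$ is $C^1$ in $t$ and $C^2$ in $x$, and $\partial_tb_t(y)=f(y-X_t)$. It\^o's formula gives, with all functions evaluated at $X_t$,
\begin{equation}\label{ito}
dZ_t=\Big[k-w\,(\alpha b_t'+\lambda b_t)-2\alpha w\,b_t^2-\alpha w'b_t-\frac\lambda2w'\Big]dt-h_t\,dB_t,
\end{equation}
where $k(x)=2\alpha\int_x^\infty w(y)f(y-x)dy$. We have $|k|\le Cw$ and $|w'b_t|\le w(b_t^2+1)$. With $\theta=1/(1+4\alpha)$, the bound $w\le1$ gives
\[ \frac\theta2h_t^2\le w\,(\alpha b_t^2+\lambda^2). \]
Finally $\alpha b_t'+\lambda b_t\ge\varphi*L_t$, by \eqref{hyp} and the positivity of $L_t$. Hence \eqref{ito} implies
\[ \int_\tau^t w(X_s)\,\varphi*L_s(X_s)\,ds\le Z_\tau-Z_t+C\int w\,dL_t+\frac\Gamma\theta, \]
where
\[ \Gamma=\sup_{t\ge\tau}\Big(-\theta\int_\tau^th_s(X_s)dB_s-\frac{\theta^2}2\int_\tau^th_s(X_s)^2ds\Big). \]
The tail bound for $\Gamma$ is the maximal inequality for an exponential supermartingale. It remains to note that $|Z_s|\le\lambda|w|+2\alpha\int w|b_s|\le C(|w|+\int w\,dL_t)$ for $s\le t$.
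\epf

We write $L_\infty$ for the total occupation measure.
\begin{corollary}\label{cor:occ}
There is a constant $C_0$ such that, for all $a\in\R$ and all integers $n\ge1$, with probability at least $1-e^{-n}$,
\[ L_\infty([a-n,a])\le C_0n\qquad\text{and}\qquad\sum_{j=0}^{n-1}\En(a-j,L_\infty)\le C_0n . \]
\end{corollary}
\bpf
Proposition \ref{pro:energy} with $\tau=0$, together with \eqref{coerc} and \eqref{cs1}, gives
\[ c\,\En_w(L_t)\le C\Big(|w|+\big(|w|\,\En_w(L_t)\big)^{1/2}+\Gamma\Big). \]
Since $\En_w(L_t)$ is finite, it follows that $\En_w(L_t)\le C(|w|+\Gamma)$, and we may let $t\to\infty$. We apply this to the weight
\[ w=\frac\delta\pi\int_{a-n}^a\chi(\cdot-x)\,dx, \]
for which $|w|=n$. On $\{\Gamma\le n\}$ we get $\En_w(L_\infty)\le Cn$. The first bound follows from \eqref{cs1}, because $w\ge c$ on $[a-n,a]$. The second follows from $\En(a-j,\nu)\le e\int_{a-j-1}^{a-j}\En(x,\nu)dx$.
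\epf

\subsection{The backward excursions}
Corollary \ref{cor:occ} does not prevent the polymer from travelling a long way to the left at a positive speed. The next result does.

\begin{proposition}\label{pro:barrier}
For each $M>0$ there exist an integer $\ell\ge1$ and $p>0$ with the following property. For every stopping time $\tau$ and every $a\in\R$, on the event $\{\tau<\infty,\ X_\tau=a,\ \En(a,L_\tau)\le M\}$,
\[ \P\Big(\inf_{t\ge\tau}X_t>a-\ell\ \Big|\ \F_\tau\Big)\ge p . \]
\end{proposition}
\bpf
We measure positions from $a$, so that $a=0$, and we write $\En=\En_\chi$. A large number $A\ge1+M$ will be chosen in Step 3. The constants $c$, $C$ and $C_1$ below depend neither on $A$ nor on $M$.

\noindent{\sc Step 1. Building a mound.}
Define $r>2$ by $A\chi(r)=1$. Let $\gamma$ be the path which goes from $0$ to $-r$ at unit speed, then from $-r$ to $r$ with speed $1/(A\chi(x))$ at the point $x$, and then from $r$ to $2$ at unit speed. Its duration $t_A$ is at most $CA$. Its occupation density
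\[ A\chi{\bf1}_{[-r,r]}+{\bf1}_{[-r,0]}+{\bf1}_{[2,r]} \]
differs from $A\chi$ by at most $1$ on the whole line. Choose $\eta\in(0,1]$ so small that $f$ and $\varphi$ vary by at most $1/t_A$ over a distance $\eta$. Put $\tau'=\tau+t_A$ and
\[ E=\Big\{\sup_{s\le t_A}|X_{\tau+s}-\gamma(s)|\le\eta\Big\}. \]
By \eqref{cs1}, $\int\chi\,dL_\tau\le C\sqrt M$. So Lemma \ref{le:tube} gives $\P(E\,|\,\F_\tau)\ge p_1$, with $p_1>0$ depending only on $A$ and $M$. On $E$ we have $X_{\tau'}\ge1$, and by \eqref{conv} the measure $\rho=L_{\tau'}-L_\tau$ satisfies
\begin{equation}\label{mound}
\varphi*\rho\ge cA\chi-C,\qquad f*\rho\ge cA\chi-C,\qquad\rho(\R)\le CA .
\end{equation}
In the next two steps we work on $E$, conditionally on $\F_{\tau'}$.

\noindent{\sc Step 2. Little time is spent near the top.}
For $t\ge\tau'$ write $L_t=L_\tau+\rho+\nu_t$. We apply Proposition \ref{pro:energy} with the weight $\chi$ and the stopping time $\tau'$. The left side splits into three terms, which we bound from below by \eqref{cs2}, \eqref{mound} and \eqref{coerc} respectively. Using \eqref{cs1} as well, we obtain
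\begin{align*}
-C\sqrt{M\En(\nu_t)}+cA\int\chi^2d\nu_t&-C\sqrt{\En(\nu_t)}+c\,\En(\nu_t)\\
&\le C\big(1+\sqrt M+A+\sqrt{\En(\nu_t)}+\Gamma\big).
\end{align*}
The term $c\,\En(\nu_t)$ absorbs the terms in $\sqrt{\En(\nu_t)}$, so that
\[ A\int\chi^2d\nu_t\le C(1+M+A+\Gamma). \]
Recall that $A\ge1+M$. On $\{\Gamma\le2\}$, an event of conditional probability at least $3/4$, we therefore have
\begin{equation}\label{top}
\nu_t([-R,R+1])\le C_1\quad\text{for all }t\ge\tau'.
\end{equation}

\noindent{\sc Step 3. The top is not crossed.}
Let $\zeta$ be the first time $t\ge\tau'$ at which $X_t=0$ or $\nu_t([-R,R+1])=C_1+1$. For $\tau'\le t\le\zeta$ and $y\in[0,1]$, \eqref{mound} gives
\[ b_t(y)\ge cA\chi(1)-C-C\sqrt M-\|f\|_\infty(C_1+1). \]
We now fix $A$ so large that the right side is at least $d=3(C_1+1)$. Let $g(x)=((1-x)^+)^3$. During $[\tau',\zeta]$, the function $\frac12g''+b_tg'$ vanishes on $[1,\infty)$, and on $[0,1]$ it is at most
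\[ 3(1-x)-3d(1-x)^2\le\frac3{4d}. \]
The time spent in $[0,1]$ during $[\tau',\zeta]$ is at most $C_1+1$, and $g(X_{\tau'})=0$. By It\^o's formula, $\E[g(X_{(\tau'+t)\wedge\zeta})\,|\,\F_{\tau'}]\le1/4$ for every $t$. Hence $\{\zeta<\infty,\ X_\zeta=0\}$ has conditional probability at most $1/4$.

Together with \eqref{top}, this shows that $X_t>0$ for all $t\ge\tau'$ with conditional probability at least $1/2$. On $E$ the path stays in $[-r-1,\infty)$ during $[\tau,\tau']$. The result follows with $\ell=\lceil r\rceil+2$ and $p=p_1/2$.
\epf

\begin{corollary}\label{cor:back}
Almost surely, $T_a<\infty$ for all $a\ge0$. For all $a\ge0$ and all integers $n\ge1$,
\begin{align}
\P\Big(\inf_{t\ge T_a}X_t\le a-n\Big)&\le Ce^{-cn},\label{back}\\
\P(T_n>2C_0n)&\le Ce^{-cn}.\label{hit}
\end{align}
\end{corollary}
\bpf
We first bound the probability of the event in \eqref{back} intersected with $\{T_a<\infty\}$. Take $\ell$ and $p$ from Proposition \ref{pro:barrier} with $M=2C_0$. For $j\ge0$, let $\sigma_j$ be the first time $t\ge T_a$ at which $X_t=a-j$. Call $j$ {\em good} if $\sigma_j<\infty$ and $\En(a-j,L_{\sigma_j})\le M$. Let $j_1$ be the first good index, and $j_{i+1}$ the first good index which is at least $j_i+\ell$. The $\sigma_{j_i}$ are stopping times, so Proposition \ref{pro:barrier} gives $\P(j_i<\infty)\le(1-p)^{i-1}$.

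Suppose that $\sigma_n<\infty$ and that the second bound of Corollary \ref{cor:occ} holds. Then at least $n/2$ indices are good. Each of them lies in some interval $[j_i,j_i+\ell)$, so at least $n/(2\ell)$ of the $j_i$ are finite. Consequently
\[ \P(\sigma_n<\infty)\le e^{-n}+(1-p)^{n/(2\ell)-1}. \]
If $T_n>2C_0n$, then either $X$ hits $-n$, or $L_\infty([-n,n])>2C_0n$. So \eqref{hit} follows from the last bound with $a=0$ and Corollary \ref{cor:occ}. In particular all the $T_a$ are a.s. finite, which completes the proof of \eqref{back}.
\epf

\section{The limit theorems}\label{sec:limit}
\subsection{The regeneration levels}
By Corollary \ref{cor:back} we can fix an integer $K>R$, and then $t_0$, such that the events \eqref{GD} satisfy $\P(G\cap D)>0$. Constants may now depend on these choices. We enlarge the probability space by i.i.d. uniform variables $(U_k)_{k\ge1}$ on $[0,1]$, independent of $X$, and we set
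\[ \Delta=3K,\quad m_0=2C_0\Delta,\quad \kappa_0=\kappa(m_0),\quad p_0=\kappa_0\,\P(G\cap D),\quad\bar\P=\P(\,\cdot\,|\,G\cap D), \]
with $\kappa(\cdot)$ as in Lemma \ref{le:dens}. For $k\ge0$, let
\begin{gather*}
S_k=T_{k\Delta},\qquad X^k=X_{S_k+\cdot}-k\Delta,\qquad\mu_k=L_{S_k}(k\Delta+\cdot),\\
\G_k=\F_{S_k}\vee\sigma(U_j,\ j<k),\qquad\omega^k=\big(X^k,(U_{k+j})_{j\ge1}\big).
\end{gather*}
We say that $k\ge1$ is {\em light} if $\mu_k([-K-R,0])\le m_0$. It is {\em marked} if it is light, $X^k\in G$, and $U_k\le\kappa_0/Y_{\mu_k}(X^k)$. It is a {\em regeneration index} if it is marked and $X^k\in D$; we call this event $\mathcal R_k$. Let $\xi_1<\xi_2<\cdots$ be the regeneration indices, and $\tau_i=S_{\xi_i}$.

\begin{lemma}\label{le:split}
For every $k\ge1$ and every measurable $F\ge0$,
\[ \E\big[F(\omega^k){\bf1}_{\mathcal R_k}\,\big|\,\G_k\big]=p_0\,{\bf1}_{\{k\text{ is light}\}}\,\bar\E[F]. \]
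\end{lemma}
\bpf
Given $\G_k$, the path $X^k$ has law $\P_{\mu_k}$ and is independent of $(U_j)_{j\ge k}$. The measure $\mu_k$ is carried by $(-\infty,0]$. If $k$ is light, then $\kappa_0/Y_{\mu_k}\le1$ on $G$. Integrating out $U_k$ and using Lemma \ref{le:dens}, we find that the left side equals
\[ \E_{\mu_k}\big[F\,\kappa_0/Y_{\mu_k}\,;\,G\cap D\big]=\kappa_0\,\E[F\,;\,G\cap D]. \]
\epf

\begin{lemma}\label{le:tail}
The variables $\tau_1$ and $\sup_{t\le\tau_1}|X_t|$ have finite moments of all orders, under $\P$ and under $\bar\P$.
\end{lemma}
\bpf
Fix $n\ge1$. For $1\le i\le n$, let $k_i$ be the first light index $k$ with $(2i-2)n<k\le(2i-1)n$. The $n$ intervals $[k\Delta-K-R,k\Delta]$ attached to these indices are disjoint, and lie in an interval of length $n\Delta$. If none of the indices is light, $L_\infty$ gives that interval a mass larger than $2C_0n\Delta$. By Corollary \ref{cor:occ}, $k_i$ therefore exists with probability at least $1-e^{-n}$.

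Let $E_i$ be the event that $k_i$ exists, is marked, and $X>k_i\Delta+R$ on the time interval $[T_{k_i\Delta+K},S_{2in}]$. This event contains the event that $k_i$ exists and is a regeneration index. Hence $F_i=\{k_i\text{ exists}\}\setminus E_i$, which belongs to $\G_{2in}$, satisfies $\P(F_i\,|\,\G_{(2i-2)n})\le1-p_0$ by Lemma \ref{le:split}. If $E_i$ occurs but $k_i$ is not a regeneration index, then after time $S_{2in}$ the polymer goes back by at least $n\Delta-R\ge n$. With \eqref{back}, we obtain
\[ \P(\xi_1>2n^2)\le ne^{-n}+(1-p_0)^n+Cne^{-cn}. \]
Now $\tau_1\le T_{2n^2\Delta}$ when $\xi_1\le2n^2$, and $\sup_{t\le\tau_1}|X_t|\le\xi_1\Delta+|\inf_tX_t|$. So the result under $\P$ follows from Corollary \ref{cor:back}. It extends to $\bar\P$, which has a bounded density with respect to $\P$.
\epf

\begin{proposition}\label{pro:iid}
All the $\tau_i$ are a.s. finite. Under $\P$, the pieces
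\[ \big(\tau_{i+1}-\tau_i,\ X_{(\tau_i+\cdot)\wedge\tau_{i+1}}-X_{\tau_i}\big),\quad i\ge1, \]
are i.i.d., with the law of $(\tau_1,X_{\cdot\wedge\tau_1})$ under $\bar\P$.
\end{proposition}
\bpf
On $\mathcal R_k$, the path after time $S_k$ stays in $[k\Delta-K,\infty)$, and $k\Delta-K>j\Delta+R$ for all $j<k$. Hence each of the events $\mathcal R_j$, $1\le j<k$, and also $G\cap D$, coincides on $\mathcal R_k$ with an event of $\G_k$.

Let $H$ be a nonnegative function of $(\tau_1,X_{\cdot\wedge\tau_1})$, possibly multiplied by ${\bf1}_{G\cap D}$. By the previous remark, $H{\bf1}_{\{\xi_1=k\}}=H_k{\bf1}_{\mathcal R_k}$ with $H_k$ measurable with respect to $\G_k$. Applying Lemma \ref{le:split} to $F$ and to the constant $1$, we get
\[ \E\big[H\,F(\omega^k)\,;\,\xi_1=k\big]=\E[H\,;\,\xi_1=k]\;\bar\E[F]. \]
We sum over $k$. Thus, under $\P$ as well as under $\bar\P$, the variable $\omega^{\xi_1}$ has law $\bar\P$ and is independent of $(\tau_1,X_{\cdot\wedge\tau_1})$.

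For $j\ge1$, the event $\mathcal R_{k+j}$ involves $L_{S_{k+j}}$ only through its restriction to the interval $[(k+j)\Delta-K-R,(k+j)\Delta]$. This interval lies strictly to the right of $k\Delta$, so it is not visited before $S_k$. Therefore $k+j$ is a regeneration index if and only if $j$ is a regeneration index for $\omega^k$. The result follows by induction.
\epf

\subsection{The law of large numbers and the central limit theorem}
We now have all the ingredients of the main result.

\begin{theorem}\label{main}
Assume \eqref{hyp} with $\lambda>0$, and define
\[ v=\frac{\bar\E[X_{\tau_1}]}{\bar\E[\tau_1]},\qquad\sigma^2=\frac{\bar\E[(X_{\tau_1}-v\tau_1)^2]}{\bar\E[\tau_1]}. \]
Then $0<v<\infty$ and $0<\sigma<\infty$. The solution of \eqref{eq} satisfies $X_t/t\to v$ a.s. As $n\to\infty$, the process
\[ \Big\{\frac{X_{nt}-vnt}{\sigma\sqrt n},\ t\ge0\Big\} \]
converges in law in $C(\R_+)$ to a standard Brownian motion.
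\end{theorem}
\bpf
By Lemma \ref{le:tail}, $v$ and $\sigma$ are finite, and $v>0$ because $X_{\tau_1}\ge\Delta$. Suppose that $\sigma=0$. Then $\tau_1=\xi_1\Delta/v$ holds $\bar\P$--a.s., so that $\P(X_{k\Delta/v}=k\Delta)>0$ for some $k\ge1$. This is impossible, since $\P$ is equivalent to Wiener measure on each $\F_t$.

Let $N_t$ be the number of $i\ge1$ with $\tau_i\le t$. By Proposition \ref{pro:iid}, $N_t/t\to1/\bar\E[\tau_1]$ a.s. The sequence $W_i=X_{\tau_i}-v\tau_i$, $i\ge1$, has i.i.d. centred increments with variance $\sigma^2\,\bar\E[\tau_1]$; we put $W_0=0$. The oscillations of $X_t-vt$ over the intervals $[\tau_i,\tau_{i+1}]$ are i.i.d. and square integrable, so the largest of the first $n$ is $o(\sqrt n)$ a.s. Hence, a.s.,
\[ \sup_{s\le t}|X_s-vs-W_{N_s}|=o(\sqrt t). \]
The first assertion now follows from the strong law of large numbers for $W$. The second follows from Donsker's theorem and a random change of time, see Section 14 of Billingsley \cite{Bi}.
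\epf

\subsection{The speed}
The identity \eqref{ito}, taken without a weight, gives explicit bounds on $v$.
\begin{proposition}\label{pro:speed}
We have
\[ \frac1{2v}\int\varphi+2\alpha v^2\le\lambda v+2\alpha\int_0^\infty f . \]
\end{proposition}
\bpf
Let $I_t=\int_0^tb_s(X_s)^2ds$. It\^o's formula for $2\alpha\int_{X_t}^\infty b_t-\lambda X_t$, together with \eqref{hyp}, yields
\begin{align*}
\frac12\iint\varphi(x-y)L_t(dx)L_t(dy)+2\alpha I_t&\le2\alpha t\int_0^\infty f+\lambda X_t-2\alpha\int_{X_t}^\infty b_t\\
&\quad-\int_0^t\big(2\alpha b_s(X_s)+\lambda\big)dB_s .
\end{align*}
The stochastic integral is $o(t+\alpha I_t)$ a.s. Since $X_t/t\to v>0$, we have
\[ \Big|\int_{X_t}^\infty b_t\Big|\le\|f\|_1\,L_t([X_t-R,\infty))=o(t),\qquad I_t\ge\frac{(X_t-B_t)^2}t=(v^2+o(1))\,t . \]
Let $J$ be the range of $X$ up to time $t$, enlarged by $R$ on each side, so that $|J|\sim vt$. Then $\varphi*{\bf1}_J=\int\varphi$ on the support of $L_t$, and $\int_J\varphi*{\bf1}_J\le|J|\int\varphi+C$. The Cauchy--Schwarz inequality for the positive definite form associated with $\varphi$ gives
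\[ \iint\varphi(x-y)L_t(dx)L_t(dy)\ge\frac{t^2(\int\varphi)^2}{|J|\int\varphi+C}=(1+o(1))\,\frac tv\int\varphi . \]
It remains to divide by $t$ and let $t\to\infty$.
\epf

\begin{corollary}\label{cor:tilt}
For every $\eps>0$, the conclusions of Theorem \ref{main} hold for the tilted repulsion \eqref{tilt}. Its speed $v_\eps$ satisfies
\[ \liminf_{\eps\downarrow0}\frac{v_\eps}{\eps^2}\ge\frac1{4V(0)}\int V,\qquad\limsup_{\eps\downarrow0}v_\eps^2\le V(0). \]
\end{corollary}
\bpf
Assumption \eqref{hyp} holds with $\alpha=1$, $\lambda=\eps$ and $\varphi=\eps^2V-V''$. Proposition \ref{pro:speed} then reads
\[ \frac{\eps^2}{2v_\eps}\int V+2v_\eps^2\le\eps v_\eps+2V(0)+\eps\int V . \]
This shows first that $v_\eps$ stays bounded as $\eps\downarrow0$. The right side therefore tends to $2V(0)$, and both bounds follow.
\epf

\end{document}
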